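\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Virial Expansion for Stable Potentials]{A Larger Disc of Convergence for the Virial Expansion of Stable Pair Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a classical gas with a stable and tempered pair potential, the Mayer series converges when $A|z|<1/e$, where $A=e^{\beta\bar B}\int(1-e^{-\beta|v|})$ and $\bar B$ is Basuev's stability constant. Procacci deduced that the virial series converges when $A|\rho|<0.1447\ldots$, a constant which goes back to Lebowitz and Penrose. We prove convergence for $A|\rho|\le 0.2207$, with no further assumption on the potential. The proof combines an involution on end blocks with a new tree-graph inequality.
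\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the radius of convergence $R_{\mathrm{vir}}$ of the virial expansion:
\begin{equation}\label{eq:virial}
\beta P=\rho-\sum_{n=1}^{\infty}\frac{n}{n+1}\,b_n\rho^{n+1}.
\end{equation}
Here $P$ is the pressure, $\rho$ the density and $\beta$ the inverse temperature of a classical gas with pair potential $v$. By Mayer's theory \cite{MM40}, the coefficient $b_n$ is the integral of a sum over two-connected graphs on $n+1$ vertices. We allow $v$ to have an attractive part.

The known estimates involve the stability constant $B$, Basuev's variant $\bar B\in[B,2B]$, and the quantities:
\begin{equation}\label{eq:constants}
C=\int|e^{-\beta v(x)}-1|\,\mathrm{d}x,\qquad
\hat C=\int(1-e^{-\beta|v(x)|})\,\mathrm{d}x,\qquad
A=e^{\beta\bar B}\hat C.
\end{equation}
Lebowitz and Penrose \cite{LP64} bounded $R_{\mathrm{vir}}$ by applying Lagrange inversion to the activity series. They obtained $R_{\mathrm{vir}}\ge g\,e^{-2\beta B}/C$, where $g$ depends on $\beta B$ and lies between $0.1447\ldots$ and $1/e$. Procacci and Yuhjtman \cite{PY17} halved the exponent in the estimate for the activity series, and Procacci \cite{P17} carried their estimate through the inversion:
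\begin{equation}\label{eq:procacci}
R_{\mathrm{vir}}\ge\frac{0.1447\ldots}{A}.
\end{equation}
Jansen, Kuna and Tsagkarogiannis \cite{JKT23} replaced Lagrange inversion by a fixed point equation. They reached the constant $1/(2e)=0.1839\ldots$, with the exponent $\bar B$ enlarged to $B+B^*$, where $B^*=-\inf v$. For non-negative potentials, Groeneveld \cite{G67} had obtained the constant $0.2319\ldots$; see also \cite{RT15,NF20}. Those arguments rely on the sign of the potential.

We prove that, for every stable and tempered potential and at every temperature:
\begin{equation}\label{eq:main}
R_{\mathrm{vir}}\ge\frac{0.2207}{A}.
\end{equation}
This enlarges the disc in \eqref{eq:procacci} by a factor of more than $1.52$, and improves both the constant and the exponent of \cite{JKT23}. The gain over \eqref{eq:procacci} rises to $1.9$ when $C$ is small compared with $A$. The improvement concerns potentials with attraction, since Groeneveld's bound is better when $v\ge0$. We do not determine the optimal constant, and we reach the constant $1/e$ of the activity series only in a low temperature limit.

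The difficulty is that stability controls the full energy of a set of particles. It says nothing about a partial sum from which repulsive pairs are missing, and such sums appear as soon as one starts to cancel graphs. We therefore work with graphs that are connected after the deletion of a root, where stability can still be used, and remove their cutpoints by an involution. This follows the fixed point equation of \cite{JKT23}, with two additions. Firstly, the graphs in which the root has degree one cancel among themselves and can be discarded before any estimate is made. Secondly, the remaining graphs obey a tree-graph inequality with a smaller combinatorial factor, and the root costs nothing extra in the exponent.

Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the results. The tree-graph inequality is proved in Section \ref{sec:tree} and the convergence theorem in Section \ref{sec:involution}. Section \ref{sec:dimers} gives an example in which \eqref{eq:main} has the correct order.

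\section{The Model from Statistical Mechanics}\label{sec:model}

Let $v:\mathbb{R}^d\to(-\infty,\infty]$ be even and measurable. Given points $x_i\in\mathbb{R}^d$, we write:
\[
v_{ij}=v(x_i-x_j),\qquad f_{ij}=e^{-\beta v_{ij}}-1,\qquad p_{ij}=1-e^{-\beta|v_{ij}|}.
\]
The pair $\{i,j\}$ is \emph{attractive} if $v_{ij}<0$. In that case $f_{ij}=p_{ij}e^{-\beta v_{ij}}$, and otherwise $f_{ij}=-p_{ij}$. The energy of a finite set $S$ of indices is $U(S)=\sum_{\{i,j\}\subseteq S}v_{ij}$.

\begin{definition}[Stability Constants]
$B$ and $\bar B$ are the least non-negative numbers such that, for all non-empty $S$ and all positions of the points:
\begin{equation}\label{eq:stable}
U(S)\ge-B|S|,\qquad U(S)\ge-\bar B(|S|-1).
\end{equation}
If the second inequality is required only for $|S|\le m$, the constant is denoted by $\bar B_m$.
\end{definition}

The constant $\bar B$ is due to Basuev \cite{B79}. We assume that $v$ is \emph{stable}, meaning $B<\infty$, and \emph{tempered}, meaning $0<\hat C<\infty$. We put $\lambda=e^{\beta\bar B}$. The case $|S|=2$ of \eqref{eq:stable} gives $e^{-\beta v}\le\lambda$, and hence $C\le A$.

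Let $\mathcal{C}[S]$ and $\mathcal{B}[S]$ be the sets of connected and of two-connected graphs on $S$. A single edge counts as two-connected. With the weight $w(G)=\prod_{\{i,j\}\in E(G)}f_{ij}$, we define, for $S\neq\emptyset$ and $j\notin S$:
\[
\phi(S)=\sum_{G\in\mathcal{C}[S]}w(G),\qquad
\psi(j;S)=\sum_{G\in\mathcal{B}[S\cup\{j\}]}w(G).
\]
We write $[n]=\{1,\dots,n\}$. Integrals $\int\mathrm{d}\mathbf{x}$ are over $x_1,\dots,x_n$, with $x_0$ fixed. The irreducible cluster integrals and their absolute versions are:
\[
b_n=\frac1{n!}\int\psi(0;[n])\,\mathrm{d}\mathbf{x},\qquad
\bar b_n=\frac1{n!}\int|\psi(0;[n])|\,\mathrm{d}\mathbf{x}.
\]
In particular $\bar b_1=C$.

Mayer's theorems \cite{MM40} give the density as a series in the activity:
\begin{equation}\label{eq:mayer}
\rho(z)=z\frac{\mathrm{d}}{\mathrm{d}z}\beta P(z)=\sum_{n=0}^{\infty}\frac{z^{n+1}}{n!}\int\phi([n]\cup\{0\})\,\mathrm{d}\mathbf{x},
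\end{equation}
and identify the inverse series as:
\begin{equation}\label{eq:inverse}
z(\rho)=\rho\exp\Big(-\sum_{n=1}^{\infty}b_n\rho^n\Big).
\end{equation}
The virial expansion \eqref{eq:virial} is the composition $\beta P(z(\rho))$.

\section{Results}\label{sec:results}

The sum over all ways of joining the root $0$ to a set $S$ by at least two edges is:
\begin{equation}\label{eq:D}
D(S)=\prod_{i\in S}(1+f_{0i})-1-\sum_{i\in S}f_{0i}.
\end{equation}
We denote the set of trees on $S$ by $\mathcal{T}[S]$.

\begin{theorem}[Rooted Tree-Graph Inequality]\label{thm:tree}
For all $n\ge1$ and all $x_0,\dots,x_n$:
\begin{equation}\label{eq:tree}
|\phi([n])D([n])|\le\lambda^n\Big(\sum_{i=1}^np_{0i}-\max_{i\in[n]}p_{0i}\Big)\sum_{\tau\in\mathcal{T}[n]}\prod_{e\in E(\tau)}p_e.
\end{equation}
Consequently:
\begin{equation}\label{eq:an}
a_n:=\frac1{n!}\int|\phi([n])D([n])|\,\mathrm{d}\mathbf{x}\le\frac{(n-1)n^{n-2}}{n!}A^n.
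\end{equation}
\end{theorem}

The main theorem involves three numerical constants:
\[
\gamma=\frac{\sqrt5-1}{2},\qquad \eta=\gamma e^{-\gamma-\gamma^2/2}=0.2752\ldots,\qquad \kappa=0.2207\ldots,
\]
where $\kappa$ is the positive solution of $\kappa e^{\kappa}=\eta$.

\begin{theorem}[Convergence of the Virial Expansion]\label{thm:main}
Let $v$ be stable and tempered, and let $r>0$ satisfy $Are^{Cr}\le\eta$. Then:
\begin{equation}\label{eq:sum}
\sum_{n=1}^{\infty}\bar b_nr^n\le Cr+\frac{\gamma^2}{2}.
\end{equation}
For $|\rho|<r$, the activity $z(\rho)$ lies in the disc of convergence of \eqref{eq:mayer}, the density at this activity is $\rho$, and the pressure is given by \eqref{eq:virial}. In particular $R_{\mathrm{vir}}\ge\kappa/A$.
\end{theorem}

\begin{remark}[Inhomogeneous Densities]
The absolute values in \eqref{eq:sum} are inside the integrals. The series
$\sum_n\frac1{n!}\int\psi(0;[n])\prod_{i=1}^n\rho(x_i)\,\mathrm{d}\mathbf{x}$
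of density functional theory therefore converges absolutely for every profile with $\|\rho\|_\infty\le r$.
\end{remark}

If no finite cluster attains the constant $\bar B$, the same proof gives more at low temperature.

\begin{corollary}\label{cor:low}
If $\bar B_m<\bar B$ for every $m$, then $\liminf_{\beta\to\infty}AR_{\mathrm{vir}}\ge1/e$.
\end{corollary}

The last result limits the possible improvements of Theorem \ref{thm:main}.

\begin{proposition}[A Gas of Dimers]\label{prop:dimers}
There is a stable potential of finite range on $\mathbb{R}$, with $B=1/2$ and $\bar B=1$, for which $\limsup_{\beta\to\infty}AR_{\mathrm{vir}}\le1$.
\end{proposition}

Thus $\bar B$ cannot be replaced by $B$, and $\kappa$ cannot be replaced by a number larger than $1$.

\section{The Tree-Graph Inequality - Proof of Theorem \ref{thm:tree}}\label{sec:tree}

We first expand $\phi([n])$ as a sum over trees. We use Penrose's resummation \cite{P67} with the minimum spanning tree scheme of Procacci and Yuhjtman \cite{PY17}; see also \cite{U17}. The root is attached afterwards.

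\subsection{Minimum Spanning Trees}

Fix the points, and order the pairs in $[n]$ by increasing value of $v_{ij}$, breaking ties arbitrarily.

\begin{definition}[Active Pairs]
A pair $e\notin E(\tau)$ is \emph{active} for the tree $\tau$ if it comes after every edge of the path in $\tau$ joining its endpoints. The set of active pairs is denoted by $\mathrm{Act}(\tau)$.
\end{definition}

A connected graph $G$ has minimum spanning tree $\tau$ exactly when $E(\tau)\subseteq E(G)\subseteq E(\tau)\cup\mathrm{Act}(\tau)$. Summing over each of these intervals gives:
\[
\phi([n])=\sum_{\tau\in\mathcal{T}[n]}\prod_{e\in E(\tau)}f_e\prod_{e\in\mathrm{Act}(\tau)}e^{-\beta v_e}.
\]
It follows that:
\begin{equation}\label{eq:penrose}
|\phi([n])|\le\sum_{\tau\in\mathcal{T}[n]}Q_\tau\prod_{e\in E(\tau)}p_e,
\qquad
Q_\tau:=\prod_{\substack{e\in E(\tau)\\ v_e<0}}e^{-\beta v_e}\prod_{e\in\mathrm{Act}(\tau)}e^{-\beta v_e}.
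\end{equation}
The attractive edges of $\tau$ form a forest on $[n]$. Let $K_1,\dots,K_m$ be the vertex sets of its components, isolated vertices included.

\begin{lemma}[Procacci and Yuhjtman \cite{PY17}]\label{lem:PY}
We have $Q_\tau\le\prod_{l=1}^m e^{-\beta U(K_l)}$.
\end{lemma}

\begin{proof}
If an active pair joins two different components, its path contains an edge with $v\ge0$. The pair itself then has $v\ge0$, and dropping its factor does not decrease $Q_\tau$.

If a pair inside one component is neither a tree edge nor active, it comes before some edge of its path. All edges of this path are attractive, so the pair is attractive too. Inserting its factor does not decrease $Q_\tau$.

After these two changes, the product runs over exactly the pairs inside the components.
\end{proof}

In particular:
\begin{equation}\label{eq:Q}
Q_\tau\le\lambda^{n-1}\qquad\text{and}\qquad Q_\tau\le e^{\beta Bn}.
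\end{equation}
By Cayley's formula, the coefficient $\rho_n$ of $z^n$ in \eqref{eq:mayer} therefore satisfies:
\begin{equation}\label{eq:mayerbound}
|\rho_n|\le\frac{n^{n-1}}{n!}\hat C^{n-1}\min\{\lambda^{n-1},e^{\beta Bn}\}.
\end{equation}
The series \eqref{eq:mayer} thus converges for $A|z|<1/e$.

\subsection{Attaching the Root}

Repulsive pairs between different components may be missing from $Q_\tau$, so stability cannot be applied to $[n]\cup\{0\}$ as a whole. We apply it to each set $K_l\cup\{0\}$ instead. The root is then used $m$ times, but it is paid for each time by the $-1$ in \eqref{eq:stable}.

\begin{lemma}\label{lem:root}
For every $\tau\in\mathcal{T}[n]$:
\[
Q_\tau|D([n])|\le\lambda^n\Big(\sum_{i=1}^np_{0i}-\max_{i\in[n]}p_{0i}\Big).
\]
\end{lemma}

\begin{proof}
Let $I=\{i\in[n]:v_{0i}<0\}$ and $J=[n]\setminus I$. Put:
\[
h=\prod_{j\in J}e^{-\beta v_{0j}}=\prod_{j\in J}(1-p_{0j}),\qquad q=1-h.
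\]
We have $0\le q\le1$, $q\le\sum_{j\in J}p_{0j}$, and $q\ge p_{0j}$ for every $j\in J$.

Order $I$ so that $p_{0i}$ is non-decreasing. Let $p_*$ be the value at its last element, with $p_*=0$ if $I$ is empty. Telescoping the product over $I$ in \eqref{eq:D} gives:
\begin{equation}\label{eq:telescope}
D([n])=\sum_{i\in I}p_{0i}(X_i-Y_i)+\Big(\sum_{j\in J}p_{0j}-q\Big),
\end{equation}where:
\[
X_i=h\prod_{k\in I,\;k\succeq i}e^{-\beta v_{0k}},\qquad Y_i=e^{-\beta v_{0i}}.
\]

The product $X_i$ omits only attractive pairs at the root. By Lemma \ref{lem:PY} and \eqref{eq:stable}:
\[
Q_\tau X_i\le Q_\tau\prod_{k=1}^ne^{-\beta v_{0k}}\le\prod_{l=1}^me^{-\beta U(K_l\cup\{0\})}\le\prod_{l=1}^m\lambda^{|K_l|}=\lambda^n.
\]
Also $Q_\tau Y_i\le\lambda^{n-1}\lambda$ by \eqref{eq:Q}. Both $Q_\tau X_i$ and $Q_\tau Y_i$ lie in $[0,\lambda^n]$, so:
\[
Q_\tau|X_i-Y_i|\le\lambda^n.
\]
For the last element of $I$ we have $X_i=hY_i$, and the bound improves to $q\lambda^n$.

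The last bracket in \eqref{eq:telescope} is non-negative and $Q_\tau\le\lambda^n$. Adding the estimates, we find:
\[
Q_\tau|D([n])|\le\lambda^n\Big(\sum_{i=1}^np_{0i}-(p_*+q-p_*q)\Big).
\]
Finally, $p_*+q-p_*q\ge\max\{p_*,q\}\ge\max_ip_{0i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Inequality \eqref{eq:tree} follows from \eqref{eq:penrose} and Lemma \ref{lem:root}.

A maximum is at least the average, so the bracket in \eqref{eq:tree} is at most $(1-1/n)\sum_ip_{0i}$. For each of the $n\cdot n^{n-2}$ choices of $i$ and $\tau$, adding the edge $\{0,i\}$ to $\tau$ gives a tree on $[n]\cup\{0\}$. The product of the $p_e$ over this tree has integral $\hat C^n$. This proves \eqref{eq:an}.
\end{proof}

\section{The End Block Involution - Proof of Theorem \ref{thm:main}}\label{sec:involution}

We now express $\psi$ through the products $\phi D$ and through values of $\psi$ on fewer points. This turns Theorem \ref{thm:tree} into a recursive inequality for the $\bar b_n$.

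\subsection{The Involution}

For $|S|\ge2$, let $\mathcal{H}[S]$ be the set of graphs on $S\cup\{0\}$ which induce a connected graph on $S$, and in which $0$ has degree at least two. Then:
\begin{equation}\label{eq:H}
\sum_{G\in\mathcal{H}[S]}w(G)=\phi(S)D(S),\qquad \mathcal{B}[S\cup\{0\}]\subseteq\mathcal{H}[S].
\end{equation}

A \emph{block} is a maximal two-connected subgraph. In a graph $G\in\mathcal{H}[S]$ the root is not a cutpoint, so it lies in a single block. Every other block has a unique vertex nearest to the root, which we call its \emph{base}. A base is a cutpoint of $G$.

\begin{definition}[End Blocks]
An \emph{end block} of $G\in\mathcal{H}[S]$ is a block which does not contain $0$ and contains no cutpoint other than its base.
\end{definition}

Every branch of the block-cutpoint tree, rooted at the block containing $0$, terminates in an end block. Hence $G$ has no end block if and only if it is two-connected.

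For $j\notin V$ we define the following sum over the set partitions $\pi$ of $V$, with the convention $\chi(j;\emptyset)=1$:
\[
\chi(j;V)=\sum_{\pi}\prod_{W\in\pi}\big(-\psi(j;W)\big).
\]

\begin{lemma}\label{lem:identity}
For $|S|\ge2$:
\begin{equation}\label{eq:identity}
\psi(0;S)=\sum_{\substack{L\subseteq S\\|L|\ge2}}\phi(L)D(L)\sum_{(V_j)_{j\in L}}\prod_{j\in L}\chi(j;V_j).
\end{equation}
The inner sum is over families of disjoint, possibly empty, sets with union $S\setminus L$.
\end{lemma}

\begin{proof}
Expand the right hand side into graphs, using \eqref{eq:H}. A term consists of a graph in $\mathcal{H}[L]$ together with a collection $M$ of two-connected graphs. Each member of $M$ meets $L$ in one vertex, and their other vertices partition $S\setminus L$. The union $G$ belongs to $\mathcal{H}[S]$, the members of $M$ are end blocks of $G$, and the term equals $(-1)^{|M|}w(G)$.

Conversely, let $M$ be any set of end blocks of a graph $G\in\mathcal{H}[S]$. Delete all vertices of these blocks except their bases. No cutpoint of $G$ is deleted and the block containing $0$ is untouched. What remains is therefore a graph in $\mathcal{H}[L]$, for a set $L$ containing all the bases. The right hand side of \eqref{eq:identity} is thus:
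\[
\sum_{(G,M)}(-1)^{|M|}w(G),
\]
summed over all $G\in\mathcal{H}[S]$ and all sets $M$ of end blocks of $G$.

If $G$ has an end block, let $F_G$ be the one with the lexicographically first vertex set. The map:
\[
(G,M)\mapsto(G,M\,\Delta\,\{F_G\})
\]
is an involution which keeps the weight and reverses the sign. The only pairs that it does not cancel are those with $G$ two-connected and $M=\emptyset$. Their sum is $\psi(0;S)$.
\end{proof}

\subsection{The Recursive Inequality}

\begin{lemma}\label{lem:recursion}
Let $t>0$ be such that $s:=\sum_{k\ge2}a_kt^k$ is finite. If $r>0$ and $re^{Cr+s}\le t$, then:
\[
\sum_{n=1}^{\infty}\bar b_nr^n\le Cr+s.
\]
\end{lemma}

\begin{proof}
Put $g_N(y)=\sum_{n=1}^N\bar b_ny^n$. We show by induction that $g_N(r)\le Cr+s$. This holds for $N=1$, since $\bar b_1=C$.

Let $2\le n\le N$. Take absolute values in \eqref{eq:identity} with $S=[n]$, and integrate first over the points indexed by $S\setminus L$. By translation invariance, a factor $|\psi(j;W)|$ integrates to $|W|!\,\bar b_{|W|}$, whatever the position of $x_j$. Only sets with $|W|\le n-2$ occur. The exponential formula, applied once for each $j\in L$, now gives:
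\[
\bar b_n\le[y^n]\sum_{k\ge2}a_k\big(ye^{g_{N-1}(y)}\big)^k,
\]
where $[y^n]$ extracts the coefficient of $y^n$. All coefficients of this series are non-negative. Multiplying by $r^n$, summing, and using the induction hypothesis, we obtain:
\[
g_N(r)\le Cr+\sum_{k\ge2}a_k\big(re^{Cr+s}\big)^k\le Cr+s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T(y)=\sum_{n\ge1}n^{n-1}y^n/n!$ be the generating function of rooted trees, so that $T(ue^{-u})=u$ for $0\le u\le1$. Unrooted trees have generating function $T-T^2/2$, and hence:
\begin{equation}\label{eq:T2}
\sum_{k\ge2}\frac{(k-1)k^{k-2}}{k!}y^k=\frac12T(y)^2\qquad(0\le y\le1/e).
\end{equation}

Choose $t=\gamma e^{-\gamma}/A$. By \eqref{eq:an} and \eqref{eq:T2}, we have $s\le\gamma^2/2$. The hypothesis on $r$ gives:
\[
re^{Cr+s}\le\frac{\eta\,e^{\gamma^2/2}}{A}=t,
\]
and \eqref{eq:sum} follows from Lemma \ref{lem:recursion}. The value $\gamma$ was chosen because it maximises $ue^{-u-u^2/2}$.

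The function \eqref{eq:inverse} is therefore analytic for $|\rho|<r$ and satisfies $|z(\rho)|\le t<1/(eA)$. By \eqref{eq:mayerbound}, it may be substituted into the activity series of the density and of the pressure. The results are analytic for $|\rho|<r$. Their Taylor series are $\rho$ and \eqref{eq:virial} respectively, which proves the second assertion.

Since $C\le A$, the choice $r=\kappa/A$ satisfies $Are^{Cr}\le\kappa e^{\kappa}=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
The proof of Theorem \ref{thm:tree} for $n=k$ uses \eqref{eq:stable} only for sets of at most $k+1$ points. Therefore:
\[
a_k\le\frac{(k-1)k^{k-2}}{k!}A^ke^{-\beta k(\bar B-\bar B_{k+1})},\qquad C\le Ae^{-\beta(\bar B-\bar B_2)}.
\]
Take $t=1/(eA)$ and let $\beta\to\infty$. Then $Ct\to0$, and $s\to0$ by \eqref{eq:T2} and dominated convergence. Lemma \ref{lem:recursion} applies with $r=te^{-Ct-s}$, and $Ar\to1/e$.
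\end{proof}

\section{A Gas of Dimers - Proof of Proposition \ref{prop:dimers}}\label{sec:dimers}

Jansen \cite{J12} showed that the formation of finite molecules can make the virial radius exponentially smaller than the Mayer radius at low temperature. We use the simplest instance of this mechanism, in which the prefactor can be followed as well.

Let $\varepsilon=1/10$ and define, on $\mathbb{R}$:
\[
v(x)=\begin{cases}
\infty&\text{if }|x|\le\varepsilon\text{ or }2\le|x|\le2+2\varepsilon,\\
-1&\text{if }1\le|x|\le1+\varepsilon,\\
0&\text{otherwise.}
\end{cases}
\]
Two points which are attracted to the same third point exclude each other. In a configuration of finite energy the attractive pairs thus form a matching, and so $B=1/2$ and $\bar B=1$. With $c=2\varepsilon e^{\beta}$, we have, as $\beta\to\infty$:
\[
\frac{A}{c}=\frac{6\varepsilon+2\varepsilon(1-e^{-\beta})}{2\varepsilon}\to4,\qquad
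\frac{\rho_2}{c}=\frac{2\varepsilon(e^{\beta}-1)-6\varepsilon}{c}\to1.
\]

Put $F_\beta(w)=c\rho(w/c)$. By \eqref{eq:mayerbound}, the coefficient of $w^n$ in $F_\beta$ has modulus at most $(4e)^ne^{\beta(1-n/2)}$. The terms with $n\ge3$ therefore vanish in the limit, and $F_\beta(w)\to w+w^2$ uniformly on $|w|\le3$. In particular $|F_\beta|>1$ on $|w|=2$ for large $\beta$.

Suppose that $cR_{\mathrm{vir}}\ge\sigma$ along a sequence $\beta\to\infty$, for some $\sigma\in(1/4,1)$. By \eqref{eq:inverse}, the function $Z_\beta(u)=c\,z(u/c)$ is analytic for $|u|<\sigma$. The identity $F_\beta(Z_\beta(u))=u$ holds on every disc about $0$ on which $|Z_\beta|<2$. It prevents $|Z_\beta|$ from reaching $2$, so it holds for all $|u|<\sigma$.

By Montel's theorem, a subsequence of the $Z_\beta$ converges to an analytic function $Z$ with $Z+Z^2=u$. Then:
\[
(1+2Z(u))^2=1+4u\qquad(|u|<\sigma).
\]
The right hand side has a simple zero at $u=-1/4$, which is impossible for the square of an analytic function. Hence $\limsup cR_{\mathrm{vir}}\le1/4$, and the proposition follows from $A/c\to4$. \qed

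\section{Outlook and Conclusions}

Let $\kappa_*$ be the largest constant such that $R_{\mathrm{vir}}\ge\kappa_*/A$ for all stable tempered potentials and all temperatures. We have shown that:
\[
0.2207<\kappa_*\le1.
\]

It remains open whether $\kappa_*\ge1/e$, in which case the virial expansion would always converge on the disc that \eqref{eq:mayerbound} gives for the activity series in terms of $A$. The loss in our argument is the factor $e^{Cr+s}$ in Lemma \ref{lem:recursion}, which comes from discarding the signs of the end blocks. To remove it, one would have to cancel end blocks against branches of the spanning tree at every vertex, while keeping enough repulsive pairs for stability to apply.

\begin{thebibliography}{99}

\bibitem{B79} A. G. Basuev, \emph{Representation for the Ursell functions, and cluster estimates}, Theor. Math. Phys. \textbf{39} (1979).

\bibitem{G67} J. Groeneveld, \emph{Estimation methods for Mayer's graphical expansions}, in: Graph Theory and Theoretical Physics, Academic Press, 1967.

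\bibitem{J12} S. Jansen, \emph{Mayer and virial series at low temperature}, J. Stat. Phys. \textbf{147} (2012), 678--706.

\bibitem{JKT23} S. Jansen, T. Kuna and D. Tsagkarogiannis, \emph{Virial inversion and density functionals}, J. Funct. Anal. \textbf{284} (2023), 109731.

\bibitem{LP64} J. L. Lebowitz and O. Penrose, \emph{Convergence of virial expansions}, J. Math. Phys. \textbf{5} (1964), 841--847.

\bibitem{MM40} J. E. Mayer and M. G. Mayer, \emph{Statistical Mechanics}, Wiley, 1940.

\bibitem{NF20} T. X. Nguyen and R. Fern\'andez, \emph{Convergence of cluster and virial expansions for repulsive classical gases}, J. Stat. Phys. \textbf{179} (2020), 448--484.

\bibitem{P67} O. Penrose, \emph{Convergence of fugacity expansions for classical systems}, in: Statistical Mechanics: Foundations and Applications, Benjamin, 1967.

\bibitem{P17} A. Procacci, \emph{A correction to a remark in a paper by Procacci and Yuhjtman: new lower bounds for the convergence radius of the virial series}, J. Stat. Phys. \textbf{168} (2017), 1353--1362.

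\bibitem{PY17} A. Procacci and S. A. Yuhjtman, \emph{Convergence of Mayer and virial expansions and the Penrose tree-graph identity}, Lett. Math. Phys. \textbf{107} (2017), 31--46.

\bibitem{RT15} S. Ramawadh and S. J. Tate, \emph{Virial expansion bounds through tree partition schemes}, arXiv:1501.00509.

\bibitem{U17} D. Ueltschi, \emph{An improved tree-graph bound}, arXiv:1705.05353.

\end{thebibliography}

\end{document}
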